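\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{natbib}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SW}{\mathrm{SW}}
\allowdisplaybreaks

\title{\bf On Two-Level Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In delegated fair division, indivisible goods are allocated to agents who belong to centers, and fairness is required both among the agents and among the centers. We show that envy-freeness up to one good (EF1) cannot always be achieved at both levels under additive valuations, even when there are only three centers and each of them evaluates every set of goods, including its own, by the best use that its agents could make of it. This settles the item-based case of a problem left open by Deligkas et al. With $n$ agents per center and EF1 among the agents, we prove that the best approximation of EF1 that can be guaranteed to the centers is exactly $1/n$. The algorithm attaining this ratio also yields a $1/2$-approximation when centers evaluate whole bundles, and improves the $1/3$-approximation of Scarlett, Teh, and Zick for weighted groups to more than $1/2$.
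\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic task in \emph{fair division} is to distribute indivisible goods among agents who value them differently.
Envy cannot always be avoided in this task, so the usual benchmark is \emph{envy-freeness up to one good (EF1)}: whenever an agent prefers another bundle to her own, removing a single good from that bundle should eliminate the envy \citep{LiptonMaMo04,Budish11}.
For additive valuations, an EF1 allocation is obtained by letting the agents take turns picking their favorite goods \citep{CaragiannisKuMo19}.

Goods often reach their recipients through intermediaries, as when a charity supplies food banks that in turn serve households.
\citet{DeligkasFaIo26} call the intermediaries \emph{centers} and ask for allocations that are EF1 both among all agents and among the centers.
A center cares about the total utility of its agents, and it can assess the goods of another center in two ways: by redistributing them freely among its own agents (\emph{item-based}), or by matching the existing bundles to its agents (\emph{bundle-based}).
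It may measure its own goods by the same thought experiment (\emph{potential value}) or by the utility that its agents actually receive (\emph{realized value}).
Deligkas et al.\ obtain EF1 at both levels for restricted classes of valuations.
For bivalued valuations in particular, they show that this goal is attainable with item-based potential values but not with item-based realized values.
For general additive valuations, they leave the item-based potential variant and the two bundle-based variants unresolved.
In an earlier model of \citet{ScarlettTeZi23}, the centers may differ in size and assess other centers through the \emph{average} valuation of their agents.
These authors combine EF1 among the agents with a $1/3$-approximation of weighted EF1 among the centers.\footnote{\citet{LucetBeBe26} consider deeper hierarchies with arbitrary weights, in which each node is compared with its siblings. Their nonexistence results concern realized values.}

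In this paper, we settle the item-based case, and we give approximation guarantees for all of the variants above.
To see why the two levels can conflict, suppose that nine red goods and three blue goods are to be divided between two centers.
In the first center, agent~$1$ values each red good at~$2$ and agent~$2$ values each blue good at~$1$.
In the second center, agents $3$ and $4$ value each red good at~$1$; all other values are~$0$.
If agents $1$, $3$, and $4$ receive three red goods each and agent~$2$ receives the blue goods, then no agent is envious.
However, the first center has item-based value $9$ for its own goods, and value $10$ for those of the second center even after one good is removed.
The remedy here is to let agent~$2$ carry a red good, which she does not want, on behalf of her center.
Our counterexamples leave the agents of some center with too little room to do so.

We prove in \Cref{sec:impossible} that EF1 at both levels can be impossible with item-based potential values, already for three centers and values in $\{0,1,2\}$.
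In \Cref{sec:relax}, we show that the conflict survives substantial relaxations.
With $n$ agents per center, no approximation ratio above $1/n$ can be guaranteed to the centers, even if any fixed number of goods may be removed at both levels.
Without approximation, it can be necessary to remove $\Omega(\sqrt{k})$ goods, where $k$ is the number of centers.\footnote{Complementary valuations and discrepancy arguments are known tools for groups whose members consume a common bundle \citep{ManurangsiSu22}, and we borrow both ideas. In that model, EF1 can fail for three couples \citep{GolzYa25}, and $k$ couples may require the removal of $\Omega(\sqrt{k})$ goods \citep{Dupre26}. In our setting, each agent has a separate bundle and a center is concerned only with the union of these bundles.}
In \Cref{sec:algorithm}, we present a round-robin algorithm that is EF1 among the agents and attains the ratio $1/n$, which is therefore optimal.
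The same allocation achieves the ratio $1/2$ for bundle-based values and $n_c/(2n_c-1)$ for average values, where $n_c$ is the size of the envious center.
We do not determine whether exact EF1 is attainable for these last two types of values.

\section{Preliminaries}
\label{sec:prelim}

An instance consists of a set $M$ of $m$ goods and $k\ge 2$ centers.
Center~$c$ has a set $N_c$ of $n_c\ge 1$ agents, and these sets are disjoint.
Unless stated otherwise, all centers have the same size~$n$.
Each agent~$i$ has an additive valuation $v_i$ with $v_i(g)\ge 0$ for every good~$g$.
An \emph{allocation} is a partition of $M$ into possibly empty bundles $A_i$, one for each agent.
We write $B_c := \bigcup_{i\in N_c}A_i$ for the goods of center~$c$ and $\SW_c := \sum_{i\in N_c}v_i(A_i)$ for its \emph{realized value}.
Throughout, $q$ denotes a positive integer and $\alpha\in(0,1]$.

\begin{definition}
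An allocation is \emph{EF$q$ among agents} if for all agents $i$ and $j$, whether or not they belong to the same center, there is a set $G\subseteq A_j$ with $|G|\le q$ and $v_i(A_i)\ge v_i(A_j\setminus G)$.\footnote{\citet{DeligkasFaIo26} call this \emph{inter-EF1} when $q=1$.}
\end{definition}

Let $u_c$ be the additive valuation given by $u_c(g) := \max_{i\in N_c}v_i(g)$.
The value $V_c(d,G)$ that center~$c$ assigns to center~$d$ after the removal of $G\subseteq B_d$ is one of the following:
\begin{itemize}
\item \emph{Item-based:} $V_c(d,G) = u_c(B_d\setminus G)$.
\item \emph{Bundle-based} (for $n_c=n_d$): $V_c(d,G) = \max_{\pi}\sum_{i\in N_c}v_i(A_{\pi(i)}\setminus G)$, where $\pi$ ranges over the bijections from $N_c$ to $N_d$.
\item \emph{Average:} $V_c(d,G) = \frac{1}{n_c}\sum_{i\in N_c}v_i(B_d\setminus G)$.
\end{itemize}

\begin{definition}
An allocation is \emph{$\alpha$-EF$q$ among centers} for \emph{realized} values if for all distinct centers $c$ and $d$, there is a set $G\subseteq B_d$ with $|G|\le q$ and
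\[
\frac{\SW_c}{n_c}\ \ge\ \alpha\cdot\frac{V_c(d,G)}{n_d}.
\]
For item-based or bundle-based \emph{potential} values, $\SW_c$ is replaced by $V_c(c,\emptyset)$.
We omit $\alpha$ when it equals~$1$.
\end{definition}

For centers of equal size, the denominators cancel and we recover the notions of \citet{DeligkasFaIo26}.
For average realized values, EF1 among centers is the notion that \citet{ScarlettTeZi23} call \emph{ex-ante $g$-WEF1}.
In the item-based and bundle-based cases we have $V_c(c,\emptyset)\ge \SW_c$, so a guarantee for realized values implies the same guarantee for potential values.
We therefore prove our negative results for potential values and our positive results for realized values.

\section{Ruling Out EF1 at Both Levels}
\label{sec:impossible}

When there are more goods than agents, some agent must receive two goods.
In the following instance, any such pair raises the demands of almost all agents in one center at once, and these demands are at odds with the interest of that center.

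\begin{theorem}
\label{thm:three}
For every $n\ge 26$, there is an instance with three centers of size $n$ and all values in $\{0,1,2\}$ in which no allocation is both EF1 among agents and EF1 among centers for item-based potential values.
\end{theorem}

\begin{proof}
There are three types of goods, with $p := n+1$ goods of each type.
Center $c\in\{1,2,3\}$ has one \emph{leader} and $n-1$ \emph{members}.
The leader values the goods of type~$c$ at~$2$ and the other goods at~$0$.
The members value the goods of type~$c$ at~$0$ and the other goods at~$1$.
Hence, $u_c$ equals $2$ on type~$c$ and $1$ on the other two types.

Suppose for contradiction that some allocation is EF1 at both levels.
As there are $3n+3$ goods and $3n$ agents, some bundle contains two goods.
These two goods miss at least one type, and by symmetry we may assume that neither is of type~$1$.
The members of center~$1$ value both goods at~$1$, so EF1 among agents implies that each member holds a good of type $2$ or~$3$.
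Let $a$ be the number of goods of type~$1$ in $B_1$, and let $b$ be the number of other goods in $B_1$.
We have shown that
\begin{equation}
\label{eq:three-1}
b\ \ge\ n-1\ =\ p-2.
\end{equation}

No good is worth more than $2$ to any center, so EF1 among centers gives $u_c(B_c)\ge u_c(B_d)-2$ for all $c$ and~$d$.
Applying this to centers $2$ and $3$ with $d=1$, we obtain
\[
u_2(B_2)+u_3(B_3)\ \ge\ u_2(B_1)+u_3(B_1)-4\ =\ 2a+3b-4.
\]
The set $B_2\cup B_3$ consists of $p-a$ goods of type~$1$, each worth $1$ to its center, and $2p-b$ other goods, each worth at most~$2$.
The left-hand side is thus at most $(p-a)+2(2p-b)$, which yields
\begin{equation}
\label{eq:three-2}
3a+5b\ \le\ 5p+4.
\end{equation}
For center~$1$, the same condition gives $3u_1(B_1)\ge u_1(M)-4 = 4p-4$.
Together with \eqref{eq:three-1} and \eqref{eq:three-2}, this implies that
\[
4p-4\ \le\ 6a+3b\ =\ 2(3a+5b)-7b\ \le\ 2(5p+4)-7(p-2)\ =\ 3p+22.
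\]
Hence $p\le 26$, which contradicts $p=n+1\ge 27$.
\end{proof}

\section{Relaxing the Requirements}
\label{sec:relax}

Given \Cref{thm:three}, one may hope to restore existence by settling for an approximation or by removing several goods.
We now examine the limits of both options.
In this section, $n\ge 2$ and fairness among centers always refers to item-based potential values.

\begin{theorem}
\label{thm:ratio}
Let $n\ge 2$.
\begin{enumerate}
\item[(a)] For every $q$, every $\alpha>1/n$, and all sufficiently large $k$, there is an instance with $k$ centers of size $n$ in which no allocation is both EF$q$ among agents and $\alpha$-EF$q$ among centers.
\item[(b)] For every $k\ge 64$, there is an instance with $k$ centers of size $n$ in which an allocation can be both EF1 among agents and $\alpha$-EF1 among centers only if $\alpha\le 4/n+8/\lfloor\log_8 k\rfloor$.
\end{enumerate}
\end{theorem}

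We derive \Cref{thm:ratio} from two lemmas.
Our instances have $t$ types of goods, with equally many goods of each type, and use two kinds of centers.
In a \emph{counting center}, every agent values every good at~$1$.
For a set $D$ of types, a \emph{$D$-center} $c$ is defined as follows.
Let $P_c$ be the set of goods whose type lies in $D$, and let $S_c := M\setminus P_c$.
The center has $n-1$ members, who value the goods in $P_c$ at~$1$, and one leader, who values the goods in $S_c$ at~$m$; all of their other values are~$0$.
Given an allocation, let $T_c := \max_j|A_j\cap P_c|$, where $j$ ranges over all agents of all centers.

\begin{lemma}
\label{lemma:center}
Suppose that an allocation is EF$q$ among agents and $\alpha$-EF$q$ among centers, and let $c$ be a $D$-center.
Then, each member of $c$ holds at least $T_c-q$ goods from $P_c$, and
\[
|B_c\cap S_c|\ \ge\ \alpha\left(\frac{|S_c|}{k}-q\right)-1.
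\]
\end{lemma}

\begin{proof}
The first claim follows by applying EF$q$ to a member and a bundle that attains~$T_c$.
For the second claim, choose a center $d$ with $|B_d\cap S_c|\ge |S_c|/k$.
If $d=c$, we are done because $\alpha\le 1$.
Otherwise, note that $u_c$ equals $m$ on $S_c$ and $1$ on $P_c$, and that $|P_c|\le m$.
For some set $G$ of at most $q$ goods, we therefore have
\[
m\,|B_c\cap S_c|+m\ \ge\ u_c(B_c)\ \ge\ \alpha\, u_c(B_d\setminus G)\ \ge\ \alpha m\left(\frac{|S_c|}{k}-q\right).
\]
Dividing by $m$ gives the claim.
\end{proof}

\begin{lemma}
\label{lemma:ratio}
Let $R\ge 2$, $t\ge 2R$, and $k\ge (R+2)\binom{t}{R}$ be integers.
There is an instance with $k$ centers of size $n$ such that if some allocation is EF$q$ among agents and $\alpha$-EF$q$ among centers, then
\[
\alpha\left(\Bigl(1-\frac{R}{t}\Bigr)nR-q\right)\ \le\ R+2qn.
\]
\end{lemma}

\begin{proof}
Take $\lceil nkR/t\rceil$ goods of each of the $t$ types, so that $nkR\le m<nkR+t$.
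Create one $D$-center for every set $D$ of exactly $R$ types, and let $k_0 := \binom{t}{R}\ge t$ be the number of these centers.
The remaining $k-k_0$ centers are counting centers.
Consider an allocation with the two stated properties.

We first claim that every bundle contains at most $R+q$ goods.
Otherwise, by EF$q$ among agents, every agent of a counting center holds at least $R+1$ goods.
These agents then hold at least
\[
n(k-k_0)(R+1)\ =\ nkR+n\bigl(k-(R+1)k_0\bigr)\ \ge\ nkR+nk_0\ >\ m
\]
goods in total, which is impossible.

Since $m\ge nkR$, some bundle contains at least $R$ goods.
The types of any $R$ of these goods are contained in a set $D$ of size $R$, and the corresponding $D$-center $c$ has $T_c\ge R$.
By \Cref{lemma:center}, each member of $c$ holds at least $R-q$ goods from $P_c$, and hence at most $2q$ goods from~$S_c$.
The leader holds at most $R+q$ goods.
It follows that
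\[
|B_c\cap S_c|+1\ \le\ (R+q)+2q(n-1)+1\ \le\ R+2qn.
\]
As $|S_c|/k=(1-R/t)\,m/k\ge(1-R/t)\,nR$, the second claim of \Cref{lemma:center} gives the desired inequality.
\end{proof}

\begin{proof}[Proof of \Cref{thm:ratio}]
For (a), apply \Cref{lemma:ratio} with $t=R^2$.
The inequality becomes $\alpha(n(R-1)-q)\le R+2qn$, which fails for large $R$ because $\alpha n>1$.
Having fixed such an $R$, we may take any $k\ge(R+2)\binom{R^2}{R}$.

For (b), let $R=\lfloor\log_8 k\rfloor\ge 2$ and $t=2R$.
The lemma applies, since $(R+2)\binom{2R}{R}\le 2^R\cdot 4^R\le k$.
With $q=1$, it gives $\alpha(nR/2-1)\le R+2n$.
As $nR\ge 4$, we have $nR/2-1\ge nR/4$, and so $\alpha\le 4/n+8/R$.
\end{proof}

The number of centers in \Cref{lemma:ratio} is exponential in $R$, because we asked for a set $P_c$ that contains all $R$ chosen goods.
For $\alpha=1$, it is enough that $P_c$ contains noticeably more than half of them.
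A Hadamard matrix provides this with linearly many centers.

\begin{theorem}
\label{thm:additive}
For all $k\ge 64$ and $n\ge 2\sqrt{k}$, there is an instance with $k$ centers of size $n$ in which an allocation can be EF$q$ both among agents and among centers only if $q>\sqrt{k}/130$.
\end{theorem}

\begin{proof}
Let $t$ be the largest power of two with $t\le k/4$, and let $R := t/2$.
Then $t\ge 16$, $t>k/8$, and $n\ge 4\sqrt{t}\ge 16$.
Take $\lceil nk/2\rceil$ goods of each of the $t$ types, so that $nR\le m/k\le nR+1$.
Let $h_1,\dots,h_t\in\{-1,1\}^t$ be the rows of a Sylvester--Hadamard matrix; they are pairwise orthogonal, and $h_1$ is the all-ones vector.
For each $r\ge 2$, create two $D$-centers, one for the set of types on which $h_r$ equals $1$ and one for its complement.
Each of these centers has $|P_c|=|S_c|=m/2$.
The remaining centers, of which there are at least $k/2$, are counting centers.

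Consider an allocation that is EF$q$ at both levels.
By averaging over the $nk$ bundles, every $D$-center satisfies $T_c\ge R/2$.
Next, choose $R$ goods from a single bundle, and let $y\in\mathbb{Z}_{\ge 0}^t$ record how many of them have each type.
Since $\|y\|_2^2\ge R$ and $\langle h_1,y\rangle=R$, orthogonality gives
\[
\sum_{r=2}^t\langle h_r,y\rangle^2\ =\ t\,\|y\|_2^2-R^2\ \ge\ R^2.
\]
Hence, $|\langle h_r,y\rangle|\ge R/\sqrt{t}=\sqrt{t}/2$ for some $r\ge 2$.
One of the two centers created for this row, say $c^*$, then has $T_{c^*}\ge R/2+\sqrt{t}/4$.

Let $\beta := nR-R/2-nq-1$.
By \Cref{lemma:center} with $\alpha=1$, every $D$-center satisfies
\[
|B_c|\ \ge\ (n-1)(T_c-q)+\frac{nR}{2}-q-1\ =\ \beta+(n-1)\Bigl(T_c-\frac{R}{2}\Bigr)\ \ge\ \beta.
\]
In particular, $|B_{c^*}|\ge\beta+(n-1)\sqrt{t}/4$.
By EF$q$ among centers, every counting center holds at least $|B_{c^*}|-q$ goods.
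Since at least half of the centers are counting centers, we obtain
\[
nR+1\ \ge\ \frac{m}{k}\ \ge\ \beta-q+\frac{(n-1)\sqrt{t}}{8}.
\]
Rearranging, and using $n\ge 4\sqrt{t}\ge 16$, we find that
\[
(n+1)q\ \ge\ \frac{n\sqrt{t}}{8}-\frac{\sqrt{t}}{8}-\frac{t}{4}-2
\ \ge\ n\sqrt{t}\left(\frac18-\frac1{128}-\frac1{16}-\frac1{32}\right)\ =\ \frac{3n\sqrt{t}}{128}.
\]
As $n/(n+1)\ge 16/17$ and $t>k/8$, it follows that $q\ge 3\sqrt{t}/136>\sqrt{k}/130$.
\end{proof}

\section{Choosing the Round-Robin Order}
\label{sec:algorithm}

We now turn to positive results, and allow the centers to have different sizes.
Our rule, shown as \Cref{algo:rr}, is round-robin among all agents with an order that is chosen during the first round.
That round is the first round of the iterative weighted round-robin algorithm of \citet{ScarlettTeZi23}.
It selects centers by Adams' apportionment method, as in the picking sequence of \citet{ChakrabortyIgSu21}.
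We then keep the resulting order fixed, as in the horizontal round-robin algorithm of \citet{DeligkasFaIo26}.
The algorithm is well-defined, because a center with an unserved agent has a smaller ratio in its selection step than a center without one.

\begin{algorithm}[t]
\caption{Greedily Ordered Round-Robin}
\label{algo:rr}
\DontPrintSemicolon
\SetArgSty{textnormal}
Add dummy goods of value $0$ until the number of goods is a positive multiple of the number of agents\;
\While{some agent is unserved, i.e., has no good}{
Let $c$ be a center with the smallest ratio (number of served agents in $N_c$)$/n_c$\;
Among the unserved agents $i\in N_c$ and the remaining goods $g$, choose a pair maximizing $v_i(g)$, and give $g$ to $i$\;
}
Let $\prec$ be the order in which the agents were served\;
\While{goods remain}{
In the order $\prec$, let each agent pick a remaining good of highest value to her\;
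}
Discard the dummy goods\;
\end{algorithm}

\begin{theorem}
\label{thm:algorithm}
\Cref{algo:rr}, with ties broken arbitrarily, runs in polynomial time and returns an allocation that is EF1 among agents.
Moreover, for all distinct centers $c$ and $d$, there is a set $G\subseteq B_d$ with $|G|\le 1$ such that $\SW_c/n_c\ge\alpha\cdot V_c(d,G)/n_d$, where
\begin{enumerate}
\item[(a)] $\alpha=1/n_c$ for item-based values;
\item[(b)] $\alpha=1/2$ for bundle-based values, when $n_c=n_d$;
\item[(c)] $\alpha=n_c/(2n_c-1)$ for average values.
\end{enumerate}
\end{theorem}

We keep the dummy goods during the analysis, as they do not affect any value.
Denote by $g_i^r$ the good that agent~$i$ receives in round~$r$.
Fix distinct centers $c$ and $d$, and list their agents as $i_1\prec\dots\prec i_{n_c}$ and $j_1\prec\dots\prec j_{n_d}$, respectively.
Let $\delta_s := v_{i_s}(g_{i_s}^1)$, and note that $\sum_s\delta_s\le\SW_c$.
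Finally, let $s(p)$ be the number of agents of $c$ who precede~$j_p$.
The next lemma collects what we need about the picks.

\begin{lemma}
\label{lemma:picks}
The following statements hold.
\begin{enumerate}
\item[(i)] If $i\prec j$, then $v_i(g_j^r)\le v_i(g_i^r)$ for all $r\ge 1$. If $j\prec i$, then $v_i(g_j^r)\le v_i(g_i^{r-1})$ for all $r\ge 2$.
\item[(ii)] For every $p$, we have $s(p)\ge n_c(p-1)/n_d$. In particular, $s(p)\ge 1$ when $p\ge 2$.
\item[(iii)] We have $\delta_1\ge\dots\ge\delta_{n_c}$. Moreover, if $1\le s\le s(p)$ and $s\le s'\le n_c$, then $v_{i_{s'}}(g_{j_p}^1)\le\delta_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
In every round, including the first, each agent receives one of her favorite remaining goods; this gives (i).
When $j_p$ is about to be served, the ratio of center~$d$ is $(p-1)/n_d$ and that of center~$c$ is $s(p)/n_c$.
The former is the smallest ratio, which gives (ii).
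When $i_s$ is about to be served, the agents $i_{s'}$ with $s'\ge s$ are unserved, and every good that is picked later is still available.
Since the algorithm chooses a pair of maximum value, none of these agents values any of these goods above $\delta_s$.
This gives (iii).
\end{proof}

\begin{proof}[Proof of \Cref{thm:algorithm}]
The running time is clear.
Summing \Cref{lemma:picks}(i) over the rounds yields
\begin{equation}
\label{eq:rr}
v_i(A_j)\le v_i(A_i)\ \text{ if } i\prec j,
\qquad
v_i(A_j\setminus\{g_j^1\})\le v_i(A_i)\ \text{ if } j\prec i,
\end{equation}
so the allocation is EF1 among agents.
For the centers, let $G := \{g_{j_1}^1\}$ and $X_p := A_{j_p}\setminus G$.

For (a), we show that $u_c(X_p)\le\SW_c$ for every~$p$.
Write $j=j_p$.
By \Cref{lemma:picks}(i), for each $r\ge 2$,
\[
u_c(g_j^r)\ \le\ \sum_{i\in N_c}v_i(g_j^r)\ \le\ \sum_{i\in N_c:\, i\prec j}v_i(g_i^r)+\sum_{i\in N_c:\, j\prec i}v_i(g_i^{r-1}).
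\]
Summing over $r\ge 2$, we get
\[
u_c(A_j\setminus\{g_j^1\})\ \le\ \SW_c-\sum_{s=1}^{s(p)}\delta_s.
\]
If $p=1$, then $X_p=A_j\setminus\{g_j^1\}$ and we are done.
If $p\ge 2$, then $s(p)\ge 1$, and \Cref{lemma:picks}(iii) with $s=1$ shows that $u_c(g_j^1)\le\delta_1$; hence $u_c(X_p)\le\SW_c$ again.
Adding up over $p$ gives $u_c(B_d\setminus G)\le n_d\cdot\SW_c$, which is equivalent to (a).

For (b) and (c), we combine \eqref{eq:rr} with \Cref{lemma:picks}(iii) to obtain
\begin{equation}
\label{eq:pair}
v_{i_s}(X_p)\ \le\ v_{i_s}(A_{i_s})+
\begin{cases}
\delta_{s(p)} & \text{if } p\ge 2 \text{ and } s>s(p);\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Indeed, if $s\le s(p)$ then $i_s\prec j_p$, and if $p=1$ then the first good of $j_p$ has been removed.
In the remaining case, this first good is worth at most $\delta_{s(p)}$ to~$i_s$.

Suppose that $n_c=n_d=n$.
By \Cref{lemma:picks}(ii) and (iii), we have $\delta_{s(p)}\le\delta_{p-1}$ for $p\ge 2$.
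A bijection from $N_c$ to $N_d$ uses each $s$ and each $p$ exactly once, so by \eqref{eq:pair}, the bundle-based value $V_c(d,G)$ is at most $\SW_c+\sum_{p=2}^n\delta_{p-1}\le 2\,\SW_c$.
This proves (b).

For (c), let $f(s) := (n_c-s)\delta_s$, which is non-negative and non-increasing on $\{1,\dots,n_c\}$.
Summing \eqref{eq:pair} over all $s$ and $p$ gives
\[
\sum_{i\in N_c}v_i(B_d\setminus G)\ \le\ n_d\cdot\SW_c+\sum_{p=2}^{n_d}f(s(p)).
\]
For $p\ge 2$ and $\tau\in\bigl(\frac{p-2}{n_d},\frac{p-1}{n_d}\bigr]$, \Cref{lemma:picks}(ii) implies that $1\le\lceil n_c\tau\rceil\le s(p)$, and so $f(s(p))\le f(\lceil n_c\tau\rceil)$.
Consequently,
\[
\sum_{p=2}^{n_d}f(s(p))\ \le\ n_d\int_0^1 f(\lceil n_c\tau\rceil)\,d\tau\ =\ \frac{n_d}{n_c}\sum_{s=1}^{n_c}f(s)\ \le\ \frac{n_d(n_c-1)}{n_c}\cdot\SW_c.
\]
Dividing the resulting bound by $n_cn_d$, we conclude that the average value satisfies
\[
\frac{V_c(d,G)}{n_d}\ \le\ \Bigl(2-\frac{1}{n_c}\Bigr)\cdot\frac{\SW_c}{n_c},
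\]
which is (c).
\end{proof}

Combining \Cref{thm:ratio}(a) with \Cref{thm:algorithm}(a) determines the optimal guarantee for both item-based variants.

\begin{theorem}
\label{thm:tight}
Let $n\ge 2$, and consider item-based values, either potential or realized.
Every instance with centers of size $n$ admits an allocation that is EF1 among agents and $\alpha$-EF1 among centers if and only if $\alpha\le 1/n$.
\end{theorem}

Our counterexamples rely on a center valuing goods that its holders do not want, so they do not apply to bundle-based or average values.
Whether the ratios in \Cref{thm:algorithm}(b) and (c) can be raised to $1$ remains open.
For item-based potential values, it would also be interesting to know whether two centers always admit EF1 at both levels, and whether the dependence on $k$ in Theorems~\ref{thm:ratio}(b) and \ref{thm:additive} is tight.

\begin{thebibliography}{99}

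\bibitem[Budish(2011)]{Budish11}
Eric Budish.
\newblock The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\newblock \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Caragiannis et~al.(2019)]{CaragiannisKuMo19}
Ioannis Caragiannis, David Kurokawa, Herv\'e Moulin, Ariel~D. Procaccia, Nisarg Shah, and Junxing Wang.
\newblock The unreasonable fairness of maximum Nash welfare.
\newblock \emph{ACM Transactions on Economics and Computation}, 7(3):12:1--12:32, 2019.

\bibitem[Chakraborty et~al.(2021)]{ChakrabortyIgSu21}
Mithun Chakraborty, Ayumi Igarashi, Warut Suksompong, and Yair Zick.
\newblock Weighted envy-freeness in indivisible item allocation.
\newblock \emph{ACM Transactions on Economics and Computation}, 9(3):18:1--18:39, 2021.

\bibitem[Deligkas et~al.(2026)]{DeligkasFaIo26}
Argyrios Deligkas, Michail Fasoulakis, Stavros~D. Ioannidis, Alviona Mancho, and Evangelos Markakis.
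\newblock Delegated fair division.
\newblock arXiv:2607.27743, 2026.

\bibitem[Dupr\'e~la Tour(2026)]{Dupre26}
Max Dupr\'e~la Tour.
\newblock Bad news for couples: Bounds for fair division of indivisible items among groups.
\newblock arXiv:2601.01012, 2026.

\bibitem[G\"olz and Yaghoubizade(2025)]{GolzYa25}
Paul G\"olz and Hannane Yaghoubizade.
\newblock Fair division among couples and small groups.
\newblock arXiv preprint, 2025.

\bibitem[Lipton et~al.(2004)]{LiptonMaMo04}
Richard~J. Lipton, Evangelos Markakis, Elchanan Mossel, and Amin Saberi.
\newblock On approximately fair allocations of indivisible goods.
\newblock In \emph{Proceedings of the 5th ACM Conference on Electronic Commerce}, pages 125--131, 2004.

\bibitem[Lucet et~al.(2026)]{LucetBeBe26}
Maxime Lucet, Nawal Benabbou, Aur\'elie Beynier, and Nicolas Maudet.
\newblock Multilevel fair allocation under additive preferences.
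\newblock arXiv:2608.24400, 2026.

\bibitem[Manurangsi and Suksompong(2022)]{ManurangsiSu22}
Pasin Manurangsi and Warut Suksompong.
\newblock Almost envy-freeness for groups: Improved bounds via discrepancy theory.
\newblock \emph{Theoretical Computer Science}, 930:179--195, 2022.

\bibitem[Scarlett et~al.(2023)]{ScarlettTeZi23}
Jonathan Scarlett, Nicholas Teh, and Yair Zick.
\newblock For one and all: Individual and group fairness in the allocation of indivisible goods.
\newblock arXiv:2302.06958, 2023. Extended abstract in AAMAS 2023.

\end{thebibliography}

\end{document}
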